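\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\cent}{\operatorname{C}}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

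\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{conjA}[thmA]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Picky orthogonality]{Picky orthogonality for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moret\'o's Picky Conjecture asks for a bijection matching the character values
of a finite group at a picky $\ell$-element with those of a Sylow normaliser.
A counterexample has been announced. We prove that a quadratic form of the
conjecture holds in every finite group for all primes $\ell\ge7$: at picky
elements, the characters whose degrees have a given $\ell$-part contribute the
same amount to the second orthogonality relation globally and locally. It
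follows that the $\ell$-parts of the degrees of the non-vanishing characters,
and the fields generated by their values, are locally determined. We also obtain
an orthogonality relation for the characters of $\ell'$-degree. No hypothesis is
made on the Sylow subgroups or on the composition factors.
\end{abstract}

\maketitle

\section{Introduction}

Most local-global conjectures for finite groups count characters. Alperin's
``main problem of block theory'' asks for more, namely for rules that express
character values in local terms. Moret\'o has proposed such a rule for a natural
class of elements. Here we establish a form of it for arbitrary finite groups.

Fix a prime $\ell$. An $\ell$-element $x$ of a finite group $G$ is called
\emph{picky} if exactly one Sylow $\ell$-subgroup of $G$ contains it. Write
$\Irr^x(G)=\{\chi\in\Irr(G)\mid\chi(x)\ne0\}$. Moret\'o's rule is the following
\cite[Conj.~A]{M26}.

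\begin{conjA}[Picky Conjecture]\label{conj}
 If $x\in P\in\Syl_\ell(G)$ is picky, there is a bijection
 $f\colon\Irr^x(G)\to\Irr^x(\norm_G(P))$ with
 $\chi(1)_\ell=f(\chi)(1)_\ell$ and $\QQ(\chi(x))=\QQ(f(\chi)(x))$ for all
 $\chi$.
\end{conjA}

Its strong form requires $\chi(x)=\pm f(\chi)(x)$. Conjecture~\ref{conj} was
proved for $\ell$-solvable groups with $\ell$ odd by Moret\'o, Navarro and Rizo
\cite{MNR}, for symmetric groups by Mart\'inez Madrid \cite{MM}, and for the
sporadic simple groups by Breuer (see \cite[\S2]{M26}). Malle and Schaeffer Fry
\cite{MS} proved it for quasi-simple groups of Lie type in non-defining
characteristic, and Malle \cite{Ma25} treated several families in defining
characteristic. However, the strong form fails for simple groups with non-abelian
TI Sylow subgroups \cite[\S3]{M26}, and Rossi has announced a counterexample to
Conjecture~\ref{conj} itself (see \cite[\S1]{MS}). This leaves the question of
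which relation between global and local values does hold in general.

The group ${}^2B_2(8)$ suggests an answer. At an involution, its characters of
odd degree take the values $1,1,1,1,3,3,3,-5$, and those of a Sylow
$2$-normaliser take the values $1,1,1,1,1,1,1,7$. The lists cannot be matched,
but in each of them the squares add up to $56$. Our main result shows that for
$\ell\ge7$ such an equality always holds.

\begin{thmA}\label{thm:main}
 Let $G$ be a finite group, $\ell\ge7$ a prime, $P\in\Syl_\ell(G)$ and
 $N=\norm_G(P)$. Let $x,y\in P$ be picky. Then for every $a\ge0$,
 \[\sum_{\substack{\chi\in\Irr(G)\\ \chi(1)_\ell=\ell^a}}\chi(x)\ov{\chi(y)}
  =\sum_{\substack{\psi\in\Irr(N)\\ \psi(1)_\ell=\ell^a}}\psi(x)\ov{\psi(y)}.\]
\end{thmA}

The sum of these identities over all $a$ is an immediate consequence of the
second orthogonality relation. The content of the theorem is that they hold one
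at a time. To compare with Conjecture~\ref{conj}, form the matrix of values at
the picky elements of $P$ of the characters with $\chi(1)_\ell=\ell^a$.
Theorem~\ref{thm:main} says that the matrices for $G$ and for $N$ have the same
Gram matrix, so their columns correspond under an isometry. A bijection
preserving these values up to a sign $\epsilon_\chi$ would say that the isometry
is a signed permutation.

Both conditions of Conjecture~\ref{conj} therefore survive in a collective form.

\begin{corA}\label{cor:fields}
 In the situation of Theorem~\ref{thm:main}:
 \begin{enumerate}
  \item[\rm(1)] $\{\chi(1)_\ell\mid\chi\in\Irr^x(G)\}
   =\{\psi(1)_\ell\mid\psi\in\Irr^x(N)\}$;
  \item[\rm(2)] for each $a\ge0$, the values $\chi(x)$ with $\chi\in\Irr(G)$ and
   $\chi(1)_\ell=\ell^a$ generate the same field as the values $\psi(x)$ with
   $\psi\in\Irr(N)$ and $\psi(1)_\ell=\ell^a$.
 \end{enumerate}
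\end{corA}

The McKay Conjecture, proved by Cabanes and Sp\"ath \cite{CS}, says that the set
$\Irr_{\ell'}(G)$ of characters of $\ell'$-degree has as many elements as
$\Irr(N/P')$. The case $a=0$ of Theorem~\ref{thm:main} is a counterpart for
values.

\begin{corA}\label{cor:mckay}
 In the situation of Theorem~\ref{thm:main},
 \[\sum_{\chi\in\Irr_{\ell'}(G)}\chi(x)\ov{\chi(y)}=
  \begin{cases}|\cent_{N/P'}(xP')|&\text{if $xP'$, $yP'$ are conjugate in $N/P'$,}\\
   0&\text{otherwise.}\end{cases}\]
 Moreover $\Irr^x(G)=\Irr_{\ell'}(G)$ if and only if all elements of $xP'$ are
 conjugate to $x$, and in that case $|\Irr^x(G)|=|\Irr^x(N)|$.
\end{corA}

For abelian $P$, the equality $\Irr^x(G)=\Irr_{\ell'}(G)$ is
\cite[Prop.~4.5]{M26}.

The proof of Theorem~\ref{thm:main} uses the classification of finite simple
groups. Its outline follows the reduction of the McKay Conjecture by Isaacs,
Malle and Navarro \cite{IMN}, and normal $\ell'$-subgroups are handled by the
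Glauberman correspondence, as in \cite{MNR}. The new feature is that the identity
passes through Clifford theory without equivariant bijections or comparisons of
cocycles. What has to be checked for simple groups is essentially a vanishing
statement, though it must be checked on cosets of outer automorphisms as well.
In defining characteristic we do this by extending to such cosets the use of
duality at regular unipotent elements, which goes back to \cite{GLL,DLM}. In
non-defining characteristic we extend Malle's result \cite[Thm~5.9]{Ma25} on the
absence of picky elements to automorphisms, using primitive prime divisors as in
\cite{MS}.

Section~\ref{sec:ab} formulates the condition on quasi-simple groups and verifies
it when the Sylow subgroups are abelian. Section~\ref{sec:def} deals with
defining characteristic. Section~\ref{sec:aut} studies picky automorphisms, and
Section~\ref{sec:alt} treats alternating and sporadic groups. The three results
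above are proved in Section~\ref{sec:red}.
\medskip

We do not settle the primes $\ell\le5$. There bad characteristic and further
sporadic groups intervene, and for $\ell=2$ so do the signs in the Glauberman
correspondence.

\section{The case of abelian Sylow subgroups}\label{sec:ab}

From now on $\ell\ge7$. The defect $\df(\chi)$ of $\chi\in\Irr(X)$ is given by
$\ell^{\df(\chi)}=|X|_\ell/\chi(1)_\ell$, and $t$ is an indeterminate. We begin
with some standard properties of picky elements.

\begin{lem}\label{lem:basic}
 Let $x\in P\in\Syl_\ell(G)$ be picky and $N=\norm_G(P)$.
 \begin{enumerate}
  \item[\rm(a)] If $x^g\in P$ then $g\in N$. In particular $\cent_G(x)\le N$.
  \item[\rm(b)] If $x\in H\le G$, then $x$ is picky in $H$, $P\cap H\in\Syl_\ell(H)$
   and $\norm_H(P\cap H)=N\cap H$.
  \item[\rm(c)] If $K\unlhd G$, then $xK$ is picky in $G/K$, and $P\cap K$ is the
   only Sylow $\ell$-subgroup of $K$ normalised by $x$.
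 \end{enumerate}
\end{lem}

\begin{proof}
Every $\ell$-subgroup containing $x$ lies in $P$. This gives (a), (b) and the
second part of (c). If $x\in P^gK$, then $x$ lies in a Sylow $\ell$-subgroup of
$P^gK$, which must be $P$. Hence $P^gK=PK$.
\end{proof}

An automorphism of $\ell$-power order of a group $S$ will be called \emph{picky}
if it normalises just one Sylow $\ell$-subgroup of $S$.

\subsection{The Setting}\label{ss:setting}
Let $S$ be quasi-simple with $\ell$ dividing $|S|$ but not $|\Z(S)|$. Let
$A=S\langle u\rangle$ be a finite group with $S\unlhd A$ and
$\cent_A(S)=\Z(S)=\Z(A)$, where $u$ is a picky $\ell$-element of $A$. Let $Q$ be
the Sylow $\ell$-subgroup of $S$ normalised by $u$, and $M=\norm_S(Q)$. For
$X\in\{S,M\}$ and $w\in uX$ put
\[\kappa_X(w)=\sum_{\theta\in\Irr(X)^u}t^{\df(\theta)}\,
  \hat\theta(u)\ov{\hat\theta(w)}.\]
Here $\Irr(X)^u$ is the set of $u$-invariant characters, and $\hat\theta$ is an
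extension of $\theta$ to $X\langle u\rangle$. The summands do not depend on the
choice of $\hat\theta$.

\begin{defn}
 The pair $(S,u)$ is \emph{balanced} if $\kappa_S(vz)=\kappa_M(vz)$ for all
 $z\in\Z(S)$ and all picky $v\in uQ$.
\end{defn}

\begin{lem}\label{lem:t=1}
 The pair $(S,u)$ is balanced if, for all $v$ and $z$ as above, the characters of
 degree divisible by $\ell$ contribute equally to $\kappa_S(vz)$ and
 $\kappa_M(vz)$.
\end{lem}

\begin{proof}
The remaining characters all have the same defect, so it is enough to prove
equality at $t=1$. The second orthogonality relation in $X\langle u\rangle$ shows
that $\kappa_X(vz)$ then equals $|\{s\in X\mid u^s=vz\}|$. If $u^s=vz$ with
$s\in S$, then $z=1$, and $s\in M$ by Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{prop}\label{prop:ab}
 If $Q$ is abelian, then $(S,u)$ is balanced.
\end{prop}

\begin{proof}
By It\^o's theorem all irreducible characters of $M$ have $\ell'$-degree. Let
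$\theta\in\Irr(S)^u$ with $\hat\theta(u)\ne0$. By Brauer's second main theorem,
$u$ lies in a defect group $D$ of the block of $\hat\theta$. By Green's theorem
$D$ is an intersection of two Sylow subgroups of $A$, so $D\in\Syl_\ell(A)$ as $u$
is picky. Hence the block of $\theta$ has defect group $D\cap S=Q$. (See
\cite[Ch.~4, 5, 9]{Na98} for these facts.) In a block with abelian defect groups
all characters have height zero \cite{KM}. So $\ell\nmid\theta(1)$, and
Lemma~\ref{lem:t=1} applies.
\end{proof}

\section{Groups of Lie type in defining characteristic}\label{sec:def}

The following notation is used here and in Section~\ref{sec:aut}. Let $\bG$ be a
simple simply connected algebraic group in characteristic $p$, let $F$ be a
Steinberg map, and $G=\bG^F$. Modulo the inner-diagonal automorphisms, an
$\ell$-element of $\Aut(G)$ generates the same group as a field automorphism
$\sigma=F_0|_G$ \cite[\S2.5]{GLS}. Here $F_0$ is a Steinberg map of the same type
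as $F$, and $F=F_0^m$ for a power $m$ of $\ell$. We allow $m=1$. The field
parameters of $F$ and $F_0$ are $q=q_0^m$ and $q_0$.

\subsection{The Setting}
In this section $p=\ell$, and the group $S$ of Section~\ref{ss:setting} is a
central quotient of $G$. Since $\ell\ge7$, the prime $\ell$ is good and there are
no exceptional covering groups. Diagonal automorphisms have $\ell'$-order, so we
may take $A=S\rtimes\langle\sigma\rangle$. Let $B=UT$ be a $\sigma$-stable Borel
subgroup of $G$, with $U=\bU^F$. Replacing $u$, $v$ and $z$ by their $k$th powers,
for $k$ prime to $|A|$, applies a Galois automorphism to $\kappa_S$ and
$\kappa_M$. So we may assume that $u,v\in U\sigma$ and that $M$ is the image of
$B$. We work in $G\rtimes\langle\sigma\rangle$.

Let $I$ be the set of $F$-orbits of simple roots. For $J\subseteq I$ let $R_J$ be
the unipotent radical of the standard parabolic subgroup of $G$ of type $J$. Put
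$U_j=U/R_{\{j\}}$ for $j\in I$. The natural map $U\to\bar U=\prod_jU_j$ is onto.
Call its kernel $U_*$. The image of $R_J$ is $\prod_{j\notin J}U_j$. Each $U_j$ is
abelian, except that for $G=\SU_{2n+1}(q)$ one of them, $H=U_{j_0}$, is a Sylow
$\ell$-subgroup of $\SU_3(q)$.

\begin{lem}\label{lem:class}
 Let $u\in U\sigma$ be picky. Then for no $j\in I$ is the image of $u$ in
 $U_j\sigma$ conjugate to $\sigma$. All elements of $uU_*$ are $U$-conjugate to
 $u$.
\end{lem}

We call $u$ \emph{regular} if for no $j$ its image in $(U_j/U_j')\sigma$ is
conjugate to $\sigma$, and \emph{subregular} otherwise. By the first assertion,
the second case only arises for $G=\SU_{2n+1}(q)$, at $j=j_0$.

\begin{proof}
If the image in $U_j\sigma$ were conjugate to $\sigma$, then a $U$-conjugate of
$u$ would lie in $R_{\{j\}}\sigma$. It would normalise both $U$ and the Sylow
subgroup generated by $R_{\{j\}}$ and the negative root subgroup belonging to $j$.

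For a connected group $\bH$, Shintani descent is a bijection from the
$\bH^F$-classes in $\bH^F\sigma$ to the classes of $\bH^{F_0}$. It preserves
centraliser orders, is compatible with homomorphisms, and sends $\sigma$ to $1$
\cite[Ch.~I]{DM}. Let $u'\in\bU^{F_0}$ correspond to $u$.

If $u$ is regular, then $u'$ is a regular unipotent element. In good
characteristic $\cent_\bU(u')$ is connected of dimension $\operatorname{rk}\bG$
\cite{Sp}. Thus $|\cent_U(u)|=q_0^{\operatorname{rk}\bG}$, which is also the order
of the centraliser of $u$ in $(\bU/\bU')^F$.

If $u$ is subregular, then $u'$ has Jordan blocks of sizes $2n$ and $1$, so
$|\cent_U(u)|\le q_0^{2n+1}$. The image of $u'$ in $\bar U^\sigma$ is central, and
this group has order $q_0^{2n+1}$. So $|\cent_U(u)|\le|\cent_{\bar U}(u)|$.

In both cases, counting shows that the $U$-class of $u$ is the full preimage of a
class modulo a normal subgroup containing $U_*$.
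\end{proof}

\subsection{Values on the local side}
Let $G=\SU_{2n+1}(q)$ and $J\subseteq I\setminus\{j_0\}$. Denote by $\cO_J$ the
set of $\rho=\bigotimes\rho_j\in\Irr(\bar U)$ such that $\rho_{j_0}$ is non-linear
and, for $j\ne j_0$, we have $\rho_j\ne1$ exactly when $j\in J$. The non-linear
characters of $H$ have degree $q$ and are determined by their non-trivial central
characters.

The torus $T\cong(\FF_{q^2}^\times)^n$ acts on the $n-1$ groups
$U_j\cong\FF_{q^2}$ through $t_1/t_2,\ldots,t_{n-1}/t_n$, and on
$\Z(H)\cong\FF_q$ through $t_n^{q+1}$. So it is transitive on $\cO_J$, and the
common stabiliser $T_J$ satisfies
\begin{equation}\label{eq:TJ}
 |T_J^\sigma|=(q_0+1)(q_0^2-1)^{n-1-|J|}.
\end{equation}

\begin{lem}\label{lem:heis}
 Let $V$ be a $B\langle\sigma\rangle$-module whose restriction to $U$ affords
 $\sum_{\rho\in\cO_J}\rho$. The trace on $V$ of a picky element $u\in U\sigma$ is
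 $0$ if $u$ is regular. If $u$ is subregular, the trace is independent of $u$ and
 has absolute value $q_0$.
\end{lem}

\begin{proof}
Write $u=w\sigma$, where $w$ has image $(w_j)$ in $\bar U$. Only the components
$V_\rho$ with $\rho$ invariant under $\sigma$ contribute. Let $\omega$ be the
central character of $\rho_{j_0}$. The algebra $\operatorname{End}(V_\rho)$ has a
basis indexed by $H/\Z(H)$, on which $u$ acts monomially. This gives
\[|\tr(u,V_\rho)|^2=\sum_{h\in(H/\Z(H))^\sigma}\omega([w_{j_0},h]).\]
The commutator form is non-degenerate and $\sigma$-invariant. So the sum is
$q_0^2$ if the image of $w_{j_0}$ lies in $[H/\Z(H),\sigma]$, and $0$ otherwise.
This settles the regular case. With $w=1$ the same computation shows that
$c=\tr(\sigma,V_\rho)$ has absolute value $q_0$.

By Glauberman's lemma $T^\sigma$ is transitive on the $\sigma$-invariant members
of $\cO_J$, so $c$ is independent of $\rho$. If $u$ is subregular, we may
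conjugate so that $w_{j_0}\in\Z(H)$. Then
$\tr(u,V_\rho)=c\,\omega(w_{j_0})\prod_{j\in J}\rho_j(w_j)$. By
Lemma~\ref{lem:class} we have $w_j\notin[U_j,\sigma]$ for $j\in J$, and
$w_{j_0}\notin[\Z(H),\sigma]$. Summing over all non-trivial $\sigma$-invariant
$\rho_j$ and $\omega$ gives $(-1)^{|J|+1}c$.
\end{proof}

For $X\in\{B,G\}$, let $\mathcal L(X)$ be the set of $\theta\in\Irr(X)^\sigma$ of
degree divisible by $\ell$ such that $\hat\theta$ is non-zero at some picky
element of $U\sigma$.

\begin{prop}\label{prop:local}
 For $X=B$ the following holds. The set $\mathcal L(X)$ is empty unless
 $G=\SU_{2n+1}(q)$. In that case:
 \begin{enumerate}
  \item[\rm(a)] each $\theta\in\mathcal L(X)$ has $\theta(1)_\ell=q$;
  \item[\rm(b)] each $\hat\theta$ vanishes on the regular picky elements of
   $U\sigma$, and is constant of absolute value $q_0$ on the subregular ones;
  \item[\rm(c)] $|\mathcal L(X)|=(q_0+1)q_0^{2n-2}$, and the central characters of
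   its members are equidistributed over $\Irr(\Z(G))^\sigma$.
 \end{enumerate}
\end{prop}

\begin{proof}
Let $\theta\in\mathcal L(B)$. By Lemma~\ref{lem:class}, $\hat\theta(u)$ is the
trace of $u$ on the $U_*$-fixed space. So $U_*\le\ker\theta$, and $\theta$ lies
over a non-linear character of $\bar U$. Thus $G=\SU_{2n+1}(q)$ and $\theta$ lies
over some $\cO_J$.

Choose a $\sigma$-invariant $\rho\in\cO_J$. As $T_J$ is an abelian $\ell'$-group,
the characters of $B$ over $\cO_J$ are induced from the extensions of $\rho$ to
$UT_J$. This gives (a), and (b) follows from Lemma~\ref{lem:heis}. The
$\sigma$-invariant extensions are permuted regularly by $\Irr(T_J)^\sigma$. This
group has order $|T_J^\sigma|$ and maps onto $\Irr(\Z(G))^\sigma$, by coprime
action. Summing \eqref{eq:TJ} over $J$ gives (c).
\end{proof}

\subsection{Values on the global side}
We use duality in the form proved by Deligne and Lusztig \cite{DL82}. For a simple
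$\mathbb CG$-module $E$ there is a natural complex whose terms are the sums of the
fixed spaces $E^R$, where $R$ runs over the unipotent radicals of the parabolic
subgroups of a given rank. Its homology lies in one degree and is a simple module
$E^\#$. The map $E\mapsto E^\#$ is an involution on isomorphism classes.

\begin{prop}\label{prop:global}
 The assertions of Proposition~\ref{prop:local} also hold for $X=G$.
\end{prop}

\begin{proof}
Let $\chi\in\Irr(G)^\sigma$ be afforded by $E^\#$, and extend $E$ to
$G\langle\sigma\rangle$. Since $\sigma$ fixes all standard parabolic subgroups,
$G\langle\sigma\rangle$ acts on the complex, and the homology affords an extension
$\hat\chi$. Let $u\in U\sigma$ be picky. A $u$-stable parabolic subgroup contains
a $u$-stable Sylow subgroup, so it is standard. Therefore
\[\hat\chi(u)=\pm\sum_{J\subseteq I}(-1)^{|J|}\tr(u,E^{R_J})
  =\pm\sum_{J\subseteq I}(-1)^{|J|}\tr(u,E^{R_JU_*}),\]
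where the second equality comes from Lemma~\ref{lem:class}. By
inclusion--exclusion,
\begin{equation}\label{eq:dual}
 \hat\chi(u)=\pm\tr(u,E_{\rm gen}).
\end{equation}
Here $E_{\rm gen}$ is the sum of the isotypic components of $E^{U_*}$ belonging to
those $\rho\in\Irr(\bar U)$ with $\rho_j\ne1$ for all $j$.

If some such $\rho$ is linear, then $E$ occurs in a Gelfand--Graev representation.
Its dual $\chi$ is then a semisimple character and has $\ell'$-degree (see
\cite[\S\S8.3, 8.4]{Ca} and \cite{DLM}). This proves that $\mathcal L(G)$ is empty
unless $G=\SU_{2n+1}(q)$.

Let now $G=\SU_{2n+1}(q)$, and let $\chi\in\Irr(G)$ have degree divisible by
$\ell$. Then $E_{\rm gen}$ affords $\mu\sum_{\rho\in\cO_J}\rho$ on $U$, for
$J=I\setminus\{j_0\}$ and some integer $\mu\ge0$. To find $\mu$, take $u_0\in U$
whose image in $\bar U$ is central with all components non-trivial. It has Jordan
type $(2n,1)$. It is picky, because it fixes no Borel subgroup adjacent to $B$ and
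its fixed chambers in the building are connected by galleries. Applying
\eqref{eq:dual} and Lemma~\ref{lem:heis} with $m=1$ gives $|\chi(u_0)|=\mu q$.

Let $\wt\chi\in\Irr(\GU_{2n+1}(q))$ lie over $\chi$. By \cite{LS},
\[\wt\chi=\pm|W_s|^{-1}\sum_{w\in W_sw_1}\wt\varphi(w)R_{\bT_w}(s).\]
Here $s$ is semisimple, $W_s\le\fS_{2n+1}$ is the Young subgroup given by the
eigenspaces of $s$, the element $w_1$ describes the action of $F$, and
$\wt\varphi$ is a real extension of a $w_1$-invariant $\varphi\in\Irr(W_s)$. We
have $\varphi\ne1$, as $\ell$ divides $\wt\chi(1)$. By Ennola duality \cite{Ka},
the Green function of $\bT_w$ takes the value $1+q-q\operatorname{fix}(w)$ at
$u_0$, where $\operatorname{fix}$ is the natural permutation character.

Hence $\wt\chi(u_0)=0$ unless $\varphi$ is the reflection character of the factor
of $W_s$ attached to an $F$-stable eigenvalue of multiplicity at least~$2$. Call
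$\wt\chi$ \emph{low} in that case. Then $\wt\chi(u_0)=\pm q$ and
$\wt\chi(1)_\ell=q$. The class of $u_0$ does not split in $G$, so all constituents
of $\wt\chi|_G$ agree at $u_0$. It follows that $\mu=0$ if $\wt\chi$ is not low,
and that $\mu=1$ and $\wt\chi|_G=\chi$ if it is. Now \eqref{eq:dual} and
Lemma~\ref{lem:heis} show that $\mathcal L(G)$ consists of the $\sigma$-invariant
restrictions of low characters, and they give (a) and (b).

After multiplying a low character by a unique linear character, its distinguished
eigenvalue is $1$. Then $s=\operatorname{diag}(1,1,s_1)$, where $s_1$ is an
arbitrary semisimple element of $\GU_{2n-1}(q)$. The restriction $\chi$ is
$\sigma$-invariant if and only if the class of $s_1$ is $F_0$-stable. So
$\mathcal L(G)$ is in bijection with the semisimple classes of $\GU_{2n-1}(q_0)$.
There are $q_0^{2n-2}$ of these for each of the $q_0+1$ possible determinants.
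The central character of $\wt\chi$ corresponds to $\det s_1$ under duality, which
proves (c).
\end{proof}

Propositions~\ref{prop:local} and~\ref{prop:global} can be restricted to the
characters that are trivial on the kernel of $G\to S$. With Lemma~\ref{lem:t=1} we
obtain:

\begin{prop}\label{prop:def}
 If $S/\Z(S)$ is of Lie type in characteristic $\ell$, then $(S,u)$ is balanced.
\end{prop}

\section{Picky automorphisms}\label{sec:aut}

Keep the notation $\bG,F,F_0,\sigma$ from the start of Section~\ref{sec:def}.
Suppose that $p\ne\ell$ and that $F$ is a Frobenius map. Let $d$ be the order of
$q$ modulo $\ell$, which is also the order of $q_0$. We use generic Sylow theory
\cite{BM}. A Sylow $d$-torus $\bS$ of $(\bG,F_0)$ is also one of $(\bG,F)$, since
$m$ is prime to $d$. Put $\bL=\cent_\bG(\bS)$, $L=\bL^F$ and $W=\norm_G(\bS)/L$.
The group $\norm_G(\bS)$ contains a Sylow $\ell$-subgroup $Q$ of $G$, and then it
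contains $\norm_G(Q)$ \cite[Thm~5.14]{Ma07}. If $Q$ is abelian then $Q\le\bS^F$,
and otherwise $\ell$ divides $|W|$ (see \cite[\S2]{Ma14}).

Suppose that $\ell$ divides $|W|$. From the known list of the pairs $(\bL,W)$
\cite[\S3]{BMM}, one of two cases occurs. Either $\bG$ is classical and $W$ is
$G(e,1,a)$ or $G(e,2,a)$ with $e\mid2d$ and $a\ge\ell$. Or $\ell=7$, $d\le2$, $\bL$
is a torus and $W$ is the Weyl group of type $E_7$ or $E_8$. In all these cases:
\begin{enumerate}
 \item[(W1)] the Sylow $\ell$-subgroups of $W$ are not normal;
 \item[(W2)] their normalisers have no prime divisor greater than $\ell$;
 \item[(W3)] the order polynomial of $\bL$ only involves cyclotomic polynomials
  $\Phi_k$ with $k\le4d$.
\end{enumerate}
By (W3), the Sylow $\ell$-subgroup of $L$ lies in $\bS$ and so is central. The same
holds in the adjoint group.

\begin{prop}\label{prop:none}
 A simple group of Lie type in characteristic $p\ne\ell$ with non-abelian Sylow
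 $\ell$-subgroups has no picky automorphism.
\end{prop}

\begin{proof}
The Suzuki and Ree groups have abelian Sylow $\ell$-subgroups. So we are in the
situation just described, with $\ell$ dividing $|W|$. Put $\wt G=\bG_{\rm ad}^F$,
and suppose that $u\in\Aut(G)$ is picky. We may replace $u$ by a conjugate of a
generator of $\langle u\rangle$. So assume $u=g\sigma$, where $g$ lies in a
$\sigma$-stable Sylow $\ell$-subgroup $\wt Q\le\norm_{\wt G}(\bS)$ of $\wt G$. Let
$Q$ be the corresponding Sylow subgroup of $G$.

Put $F'=\ad(g)\circ F_0$. This is a Frobenius map of the same type as $F_0$, and
it induces $u$ on $G$. We have $F'^m=\ad(u')\circ F$, where $u'=u^m\in\wt G$ is an
$\ell$-element fixed by $F'$. Choose an $F'$-stable maximal torus $\bT$ of $\bG$
whose image in $\bG_{\rm ad}$ contains $u'$. Then $\bT^{F'}$ lies in $G$ and is
centralised by $u$. We distinguish two cases according to the order polynomial of
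$(\bT,F')$.

Suppose first that it is not divisible by any $\Phi_{d\ell^i}$ with $i\ge1$. Then
$u'$ lies in a $\Phi_d$-torus, so it centralises a Sylow $d$-torus $\bS_1$ of
$(\bG,F')$. The maps $F$ and $F'^m$ agree on $\bS_1$ and on
$\norm_\bG(\bS_1)/\cent_\bG(\bS_1)$. Hence $\bS_1$ is a Sylow $d$-torus for $F$.
Its relative Weyl group for $F'$ is contained in the one for $F$, and both are
isomorphic to $W$. So $u$ acts trivially on
$W_1=\norm_G(\bS_1)/\cent_G(\bS_1)$. The preimage of any Sylow $\ell$-subgroup of
$W_1$ is therefore $u$-stable, and it contains a $u$-stable Sylow $\ell$-subgroup
of $G$. By (W1), $u$ is not picky.

Now suppose that it is divisible by $\Phi_e$, where $e=d\ell^i$ and $i\ge1$. By
Zsigmondy's theorem there is a prime $r$ modulo which $q_0$ has order $e$. Then
$r>\ell$, and $\bT^{F'}$ contains an element $s$ of order $r$. As $u$ is picky and
fixes $s$, the element $s$ normalises $Q$ and hence $\bS$. By (W2) we have
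$s\in L$. So $s$ centralises $Q\cap L$ and $Q/(Q\cap L)$, and therefore $Q$.

The group $\wt Q$ is generated by the image of $Q$ and elements acting trivially
on $\bL$. So $g$ fixes $s$, and hence so does $\sigma$. Thus $r$ divides
$|\bL^{F_0}|$. But $r\mid\Phi_k(q_0)$ implies $k\ge e\ge7d$, contrary to (W3).
\end{proof}

\begin{prop}\label{prop:gen}
 Let $S$ be a non-abelian simple group of order divisible by $\ell$ that has a
 picky automorphism.
 \begin{enumerate}
  \item[\rm(a)] The Schur multiplier of $S$ has $\ell'$-order.
  \item[\rm(b)] Let $R\le\Aut(S)$ be an $\ell$-subgroup with
   $Q=R\cap S\in\Syl_\ell(S)$. If $u\in R$ has the same fixed points as $R$ on
   $\norm_S(Q)/Q$, then $R=Q\langle u\rangle$.
 \end{enumerate}
\end{prop}

\begin{proof}
The prime $\ell$ divides the order of the multiplier, or that of the group of
outer diagonal automorphisms, only for $\operatorname{PSL}_n(\epsilon q)$ with
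$\ell\mid(n,q-\epsilon)$. These groups are excluded by
Proposition~\ref{prop:none}, which gives (a).

For (b) we may assume $R>Q$. Then $S=G/\Z(G)$ is of Lie type, and after
conjugation $R=Q\langle\sigma\rangle$ with $m>1$. If the claim fails, then
$u\in Q\langle\sigma^\ell\rangle$, so $\sigma$ fixes every fixed point of
$\sigma^\ell$ on $\norm_S(Q)/Q$. For a contradiction it suffices to find an
$F_0$-stable torus whose $F$-fixed points normalise $Q$, and in it an
$\ell'$-element $s$ fixed by $F_0^\ell$ with $s^{-1}F_0(s)\notin\Z(G)$.

If $p=\ell$, take $Q=U$ and $s=\alpha^\vee(c)$. Here $\alpha$ is the highest root,
and $c\in\FF_{q_0^\ell}$ is chosen with $c^2\notin\FF_{q_0}$. Then
$\alpha(s^{-1}F_0(s))\ne1$.

If $p\ne\ell$, then $Q$ is abelian by Proposition~\ref{prop:none}. Assume first
that $F$ is a Frobenius map, and take $Q\le\bS^F$. Let $r$ be a prime modulo which
$q_0$ has order $d\ell$. It divides $|\bS^{F_0^\ell}|$ but not $|\bS^{F_0}|$. It
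does not divide $|\Z(G)|$ either. Otherwise $G=\SL_n(\epsilon q)$ with
$r\mid(n,q-\epsilon)$. Since $q$ has order $d$ modulo both $r$ and $\ell$, this
would give $\ell\mid q-\epsilon$ and $n\ge r>\ell$, so $Q$ would be non-abelian.
Hence any $s\in\bS^{F_0^\ell}$ of order $r$ will do.

For the Suzuki and Ree groups we have $\Z(G)=1$. Moreover $\bT=\cent_\bG(Q)$ is a
maximal torus of dimension $2k$, say, and $Q$ has rank at most $k$. The index
$|\bT^{F_0^\ell}:\bT^{F_0}|$ is the product of the numbers
$|\lambda^\ell-1|/|\lambda-1|$, where $\lambda$ runs over the eigenvalues of $F_0$
on the character group of $\bT$. Its $\ell$-part is at most $\ell^k$. As
$|\lambda|\ge\sqrt2$ and $\ell\ge7$, each factor exceeds $\sqrt\ell$. So the index
is not a power of $\ell$, and $s$ exists.
\end{proof}

\section{Alternating and sporadic groups}\label{sec:alt}

We return to the setting of Section~\ref{ss:setting}. For the groups considered
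here $\ell\nmid|\Out(S)|$, so $u\in Q$. We use the following observation. If
$|\cent_Q(u)|\le|Q:Q'|$, then by orthogonality all non-linear irreducible
characters of $Q$ vanish at $u$ and at its $M$-conjugates. Hence
\begin{equation}\label{eq:anti}
 \text{all $\psi\in\Irr(M)$ with $\ell\mid\psi(1)$ vanish at $u$.}
\end{equation}

\begin{prop}\label{prop:alt}
 If $S/\Z(S)$ is an alternating group, then $(S,u)$ is balanced.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ab} we may assume that $S$ is $\fA_n$ or $2.\fA_n$ with
$n\ge\ell^2$. Let $u$ have $a_i$ cycles of length $\ell^i$. It is picky in $\fS_n$,
so its centraliser has a normal Sylow $\ell$-subgroup. This forces $a_i<\ell$ for
all $i$, so $n=\sum a_i\ell^i$ is the $\ell$-adic expansion of $n$. Thus
$|\cent_Q(u)|\le\prod\ell^{ia_i}=|Q:Q'|$, and \eqref{eq:anti} holds.

Let $\theta\in\Irr(S)$ with $\theta(u)\ne0$. It lies under a character
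$\chi_\lambda$ of $\fS_n$, or under a spin character $\chi_\lambda$ labelled by a
strict partition. For the facts used next see \cite[Ch.~2]{JK},
\cite[Ch.~8, 10]{HH} and \cite[Ch.~I]{Ol}. Either $\chi_\lambda(u)\ne0$, or
$\chi_\lambda$ splits and the cycle lengths of $u$ are the diagonal hook lengths
of $\lambda$ (in the spin case, the parts of $\lambda$). In both cases $\lambda$
can be reduced to the empty partition by removing hooks (bars) whose lengths are
the cycle lengths of $u$, in decreasing order. In the first case this follows from
the Murnaghan--Nakayama rule or from Morris's analogue.

For odd $e$, let $w_e$ be the number of hooks (bars) of $\lambda$ of length
divisible by $e$. Removing one of length $ce$ lowers $w_e$ by $c$. Therefore
\[w_{\ell^i}\ge\sum_{j\ge i}a_j\ell^{j-i}=\lfloor n/\ell^i\rfloor.\]
By the hook (bar) formula, the exponent of $\ell$ in $\chi_\lambda(1)$ is
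$\sum_{i\ge1}(\lfloor n/\ell^i\rfloor-w_{\ell^i})$, so it is zero. Hence
$\ell\nmid\theta(1)$, and Lemma~\ref{lem:t=1} applies.
\end{proof}

\begin{prop}\label{prop:spor}
 If $S/\Z(S)$ is sporadic, then $(S,u)$ is balanced.
\end{prop}

\begin{proof}
We take the data on classes, subgroups and characters from \cite{Atlas}. The Sylow
$\ell$-subgroups are non-abelian only for $He$, $O'N$, $Fi_{24}'$ and the Monster
with $\ell=7$, for $J_4$ with $\ell=11$, and for the Monster with $\ell=13$.

The centraliser of a picky element has a normal Sylow $\ell$-subgroup. This rules
out both classes of elements of order $7$ in the Monster, whose centralisers are
$7\times He$ and $7^{1+4}{:}2.\fA_7$. In all other cases $Q$ is extraspecial of
order $\ell^3$. Except for $J_4$, the simple group has a subgroup $Y$ with
$Y/\operatorname{O}_\ell(Y)\cong\SL_2(\ell)$ and $|\operatorname{O}_\ell(Y)|=\ell^2$.
The centre of a Sylow $\ell$-subgroup of $Y$ lies in $\operatorname{O}_\ell(Y)$, so
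the elements of $\Z(Q)$ are not picky.

Let $u\in Q\setminus\Z(Q)$, so that \eqref{eq:anti} holds. If $S$ is simple, then
Conjecture~\ref{conj} holds for $S$ by Breuer's result \cite[\S2]{M26}. So all
characters of $S$ of degree divisible by $\ell$ vanish at $u$.

It remains to consider the triple covers. In $Fi_{24}'$ the class $7B$ meets
$\Z(Q)$ and the class $7A$ has centraliser $7\times\fA_7$, so there are no picky
elements. In $3.O'N$ the element $u$ is rational and maps to class $7B$, with
centraliser of order $49$. The squares of the integers $\theta(u)$, for $\theta$
over a fixed character of $\Z(S)$, thus add up to $49$. Some such $\theta$ has
$7'$-degree, and $\theta(u)\equiv\theta(1)\pmod7$ for all $\theta$. So
$\theta(u)=0$ whenever $7\mid\theta(1)$.

By Lemma~\ref{lem:t=1} we are left with $S=J_4$ and $u,v\in\Z(Q)$. These lie in
the class $11A$, with centraliser order $11^3\cdot24$. The characters of $M$ of
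degree divisible by $11$ have defect $2$. They are indexed by the irreducible
characters $\eta$ of the group $\cent_M(u)/Q$ of order $24$, and take the value
$-11\eta(1)$ at $u$. They contribute $11^2\cdot24\,t^2$ to $\kappa_M(v)$.

The characters of $J_4$ of degree divisible by $11$ have defect zero, apart from
the following seven of defect $2$:
\[\begin{array}{c|cccc}
 \theta(1)&35411145&786127419&1085604531&2692972480\\ \hline
 \text{number}&2&3&1&1\\
 \theta(u)&11&-22&33&-11
\end{array}\]
(The values are determined by the degrees. Indeed $\theta$ vanishes on
$Q\setminus\Z(Q)$, so $\theta(1)+10\theta(u)\equiv0\pmod{11^3}$, and
$\theta(u)^2\le11^3\cdot24$.) These characters contribute
$11^2(2+12+9+1)\,t^2=11^2\cdot24\,t^2$ to $\kappa_S(v)$, as required.
\end{proof}

By the classification of finite simple groups, Propositions~\ref{prop:ab},
\ref{prop:def}, \ref{prop:none}, \ref{prop:alt} and~\ref{prop:spor} together give:

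\begin{thm}\label{thm:bal}
 Every pair $(S,u)$ as in Section~\ref{ss:setting} is balanced.
\end{thm}

\section{Picky orthogonality for arbitrary groups}\label{sec:red}

For a finite group $X$ and $g,h\in X$ put
\[\Theta_X(g,h)=\sum_{\chi\in\Irr(X)}t^{\df(\chi)}\chi(g)\ov{\chi(h)}.\]
We prove the following slight strengthening of Theorem~\ref{thm:main}:
\begin{equation}\label{eq:goal}
 \Theta_G(x,yz)=\Theta_N(x,yz)\qquad\text{for all picky $x,y\in P$ and all }z\in\Z(G).
\end{equation}
By Fourier inversion, \eqref{eq:goal} implies the same identity with both sums
restricted to the characters over a given character of a central subgroup.

Let $(G,x,y,z)$ be a counterexample with first $|G:\Z(G)|$ and then $|G|$ as small
as possible. Then $N<G$. Absorbing the $\ell$-part of $z$ into $y$, we may assume
that $z$ has $\ell'$-order.

\subsection{Clifford theory}

\begin{lem}\label{lem:top}
 The group $G$ has no proper normal subgroup of $\ell'$-index.
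\end{lem}

\begin{proof}
Write $\sum_\chi t^{\df(\chi)}e_\chi=\sum_{h\in G}e(h)h$, where the $e_\chi$ are
the primitive central idempotents of $\mathbb CG$. Schur's lemma gives
\[\Theta_G(x,w)=\sum_{g\in G}e\big(w(x^g)^{-1}\big)\qquad(w\in G).\]
Let $G_0\lhd G$ be proper of $\ell'$-index. A character of $G$ has the same defect
as its constituents on $G_0$, so the element $\sum e(h)h$ is the same for $G$ and
$G_0$. Choose a transversal $\mathcal T$ of $G_0$ in $G$ inside $N$, by the
Frattini argument. Then $\Theta_G(x,yz)$ is zero if $z\notin G_0$, and equals
$\sum_{n\in\mathcal T}\Theta_{G_0}(x^n,yz)$ otherwise. The same formula holds for
$N$ and $N\cap G_0$. So \eqref{eq:goal} for $G_0$ implies it for $G$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:KP}
 If $\Z(G)<K\unlhd G$, then $G=KP$.
\end{lem}

\begin{proof}
Put $H=KN$. We show that $\Theta_G(x,yz)=\Theta_H(x,yz)$. Minimality then forces
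$H=G$. So $KP$ is normal of $\ell'$-index, and Lemma~\ref{lem:top} gives the claim.

Let $\theta\in\Irr(K)$ have inertia group $T=G_\theta$. For $K\le X\le T$ write
$\Theta_{X,\theta}$ for the part of $\Theta_X$ coming from $\Irr(X|\theta)$. For
$\chi\in\Irr(G)$, the value $\chi(x)$ is the sum of the values at $x$ of the
Clifford correspondents of $\chi$ over the $x$-invariant constituents of
$\chi|_K$. The Clifford correspondence preserves defects. So the induction formula
gives
\[\Theta_G(x,yz)=\sum_{\theta\in\Irr(K)^x}\ \sum_{y'}
  |\cent_G(y'):\cent_{G_\theta}(y')|\;\Theta_{G_\theta,\theta}(x,y'z),\]
where $y'$ runs over representatives of the $G_\theta$-classes in
$y^G\cap G_\theta$. The same formula holds for $H$.

Fix an $x$-invariant $\theta$. By Lemma~\ref{lem:basic}, $P\cap T$ is a Sylow
subgroup of $T$ with normaliser $N\cap T$. By the same lemma, for both $G$ and $H$
we may let $y'$ run over the $(N\cap T)$-classes in $y^N\cap T$, and all the
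centralisers lie in $N$. The element $z\in K$ acts by a scalar depending only on
$\theta$. So it suffices to show that
\begin{equation}\label{eq:inertia}
 \Theta_{T,\theta}(x,y')=\Theta_{T\cap H,\theta}(x,y').
\end{equation}

Choose a projective representation of $T$ associated with $\theta$ whose factor
set has finite order, and let $\tau$ be its trace \cite[Ch.~5]{Na18}. It
determines a central extension $\hat T$ of $T/K$ by a finite cyclic group $Z_0$,
a character $\lambda\in\Irr(Z_0)$, and a lift $\hat g\in\hat T$ of each $gK$. For
$K\le X\le T$, let $\hat X$ be the preimage of $X/K$. Then $\Irr(X|\theta)$ is in
bijection with $\Irr(\hat X|\lambda)$, the character corresponding to $\beta$ being
$g\mapsto\tau(g)\beta(\hat g)$. This shifts defects by a constant independent of
$X$ and $\beta$.

Since $T\cap H=K(N\cap T)$, its preimage in $\hat T$ is the normaliser of a Sylow
$\ell$-subgroup $\hat P$. The elements $\hat x$ and $\hat y'$ have central
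$\ell'$-parts. Their $\ell$-parts lie in $\hat P$ and are picky, by
Lemma~\ref{lem:basic}(b),(c). As $|\hat T:\Z(\hat T)|\le|T:K|<|G:\Z(G)|$, the
identity \eqref{eq:goal} holds for $\hat T$. Its part over $\lambda$ yields
\eqref{eq:inertia}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_0/\Z(G)$ be a minimal normal subgroup of $G/\Z(G)$. By Lemma~\ref{lem:KP}
we have $G=K_0P$. As $N<G$, the group $K_0/\Z(G)$ is not an $\ell$-group.
\smallskip

\emph{Case 1: $K_0/\Z(G)$ is an $\ell'$-group.} Then $G=K\rtimes P$ with
$K=\operatorname{O}_{\ell'}(K_0)$, and $N=C\times P$ with $C=\cent_K(P)\ni z$.
Lemma~\ref{lem:basic}(a) gives $\cent_K(x)=\cent_K(y)=C$. The Glauberman
correspondence \cite[Ch.~13]{Is} shows that $\Irr(K)^x$ and $\Irr(K)^P$ both have
$|\Irr(C)|$ elements, so they coincide.

Let $\theta\in\Irr(K)^P$, with canonical extension $\hat\theta\in\Irr(G)$. Its
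correspondent $\theta^*$ is the only constituent of $\theta|_C$ of
$\ell'$-multiplicity, so it is the same for $P$, $\langle x\rangle$ and
$\langle y\rangle$. By \cite[Thm~13.6]{Is} we have
$\hat\theta(x)=\epsilon\,\theta^*(1)$ and $\hat\theta(yz)=\epsilon'\theta^*(z)$
with signs $\epsilon,\epsilon'$. Both $\epsilon\,\theta^*(1)$ and
$\epsilon'\theta^*(1)$ are congruent to $\theta(1)$ modulo the odd prime $\ell$.
Hence $\epsilon=\epsilon'$. A character of $G$ that is non-zero at $x$ lies over an
$x$-invariant $\theta$. So Gallagher's theorem gives
\[\Theta_G(x,yz)=\Theta_P(x,y)\sum_{\theta^*\in\Irr(C)}\theta^*(1)\ov{\theta^*(z)}
  =\Theta_N(x,yz),\]
a contradiction.
\smallskip

\emph{Case 2: $K_0/\Z(G)$ is non-abelian of order divisible by $\ell$.} Then
$K=K_0'$ is a central product of quasi-simple groups $S=S_1,\ldots,S_k$, permuted
transitively by $P$. Lemma~\ref{lem:top} gives $G=KP$, so $z\in K$. Also
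$\Z(K)\le\Z(G)$, whence $\Z(K)=\Z(S_i)$ for all $i$. Put
\[Q_i=P\cap S_i,\quad M_i=\norm_{S_i}(Q_i),\quad Q=P\cap K,\quad M=\norm_K(Q),\quad
 H=\norm_G(Q)=MP.\]
Then $N\le H<G$. By minimality it suffices to show that
$\Theta_G(x,yz)=\Theta_H(x,yz)$.

We first show that $x$ and $y$ permute the $S_i$ transitively. The $\ell'$-group
$\bar M=M/Q\Z(K)$ is the direct product of the images $\bar M_i$ of the $M_i$. The
image of $x$ in $H/Q\Z(K)$ is picky, so
\begin{equation}\label{eq:fix}
 \cent_{\bar M}(x)=\cent_{\bar M}(P).
\end{equation}
This group is non-trivial. Otherwise the non-solvable group $G/\Z(K)$ would have a
self-normalising Sylow $\ell$-subgroup, which is impossible for $\ell\ge5$ by
\cite[Thm~1.1]{GMN}. A non-trivial element of $\cent_{\bar M}(P)$ has all its
components non-trivial. Its projection to one orbit of $\langle x\rangle$ is again
fixed by $x$, and so by $P$. Hence there is only one orbit. The same applies
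to~$y$.

Put $P_1=\norm_P(S)$, so that $x^k,y^k\in P_1$. If $x^k$ normalises a Sylow
$\ell$-subgroup of $S$, then $x$ normalises the product of its conjugates under
$\langle x\rangle$. By Lemma~\ref{lem:basic}(c), $x^k$ therefore induces a picky
automorphism of $S$, and so does $y^k$. Proposition~\ref{prop:gen}(a) shows that
$\ell\nmid|\Z(S)|$.

Thus $S$ embeds in $A=SP_1/\cent_{P_1}(S)$, and $\cent_A(S)=\Z(S)=\Z(A)$. Let $u,v$
be the images of $x^k,y^k$ in $A$. Projecting \eqref{eq:fix} to the first factor
gives $\cent_{\bar M_1}(u)=\cent_{\bar M_1}(P_1)$. By
Proposition~\ref{prop:gen}(b) we get $A=S\langle u\rangle$, and likewise
$A=S\langle v\rangle$. So $(S,u)$ is as in Section~\ref{ss:setting}, and $v$ is
picky in $A$.

The $x$-invariant characters $\theta$ of $K$ are the products of a character
$\theta_1\in\Irr(S)^u$ with its conjugates under $x,\ldots,x^{k-1}$. They satisfy
$\df(\theta)=k\df(\theta_1)$. We extend $\theta$ to $G$ as follows. Inflate an
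extension $\hat\theta_1\in\Irr(A)$ along
\[(S_1\times\cdots\times S_k)\rtimes P_1\longrightarrow A,\qquad
  (s_1,\ldots,s_k;g)\longmapsto s_1g,\]
and tensor induce it to $\Gamma=(S_1\times\cdots\times S_k)\rtimes P$
\cite[Ch.~10]{Na18}. The kernel of $\Gamma\to G$ is generated by the kernel of
$\prod S_i\to K$ and by the normal subgroup $\{(g^{-1};g)\mid g\in Q\}$. The tensor
induced character is trivial on the first, because it extends $\theta$. It is
trivial on the second, because the inflation is.

So we obtain an extension $\hat\theta\in\Irr(G)$ of $\theta$. Since $x$ and $y$
permute the factors cyclically, $\hat\theta(x)=\hat\theta_1(u)$ and
$\hat\theta(yz)=\hat\theta_1(vz)$. Gallagher's theorem now gives
\begin{equation}\label{eq:wreath}
 \Theta_G(x,yz)=\Theta_{P/Q}(xQ,yQ)\sum_{\theta_1\in\Irr(S)^u}
  t^{k\df(\theta_1)}\hat\theta_1(u)\ov{\hat\theta_1(vz)}.
\end{equation}
The same argument, with the $M_i$ in place of the $S_i$, gives the same formula for
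$\Theta_H(x,yz)$ with the sum taken over $\Irr(M_1)^u$.

Multiplication by linear characters preserves defects, so $\Theta_{P/Q}(xQ,yQ)=0$
unless $x\equiv y\pmod{P'Q}$. We may thus assume this congruence. The transfer from
$P$ to $P_1$, followed by the map onto the cyclic group $A/S$, is trivial on $P'Q$.
It sends $x$ to $uS$ and $y$ to $vS$. Hence $v\in uQ_1$. The sums in
\eqref{eq:wreath} for $G$ and $H$ are then $\kappa_S(vz)$ and $\kappa_{M_1}(vz)$,
evaluated at $t^k$. They agree by Theorem~\ref{thm:bal}. This last contradiction
proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
Part (1) is the case $y=x$ of Theorem~\ref{thm:main}. For (2), let $j$ be prime to
$\ell$. Then $x^j$ is picky, and the Galois automorphism raising $\ell$-power roots
of unity to their $j$th powers sends $\chi(x)$ to $\chi(x^j)$. By
Theorem~\ref{thm:main}, the sum of $|\chi(x)-\chi(x^j)|^2$ over the characters with
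$\chi(1)_\ell=\ell^a$ is the same for $G$ and for $N$. So the two fields are fixed
by the same Galois automorphisms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mckay}]
We have $\Irr_{\ell'}(N)=\Irr(N/P')$. So the formula follows from
Theorem~\ref{thm:main} and the second orthogonality relation in $N/P'$.

Characters of $\ell'$-degree do not vanish on $\ell$-elements, and
$\cent_G(x)=\cent_N(x)$. Therefore $\Irr^x(G)=\Irr_{\ell'}(G)$ holds exactly when
$|\cent_N(x)|=|\cent_{N/P'}(xP')|$, that is, when $xP'\subseteq x^N$. By
Lemma~\ref{lem:basic}(a) this is equivalent to $xP'\subseteq x^G$. In that case
also $\Irr^x(N)=\Irr_{\ell'}(N)$, and the last assertion is the McKay equality
\cite{CS}.
\end{proof}

\end{document}
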